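# Asphericity of relative Malcev completions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rational homotopy theory loses most of its information when the fundamental group is large. In the last section of [Si], as the example motivating his theory of limits, Simpson proposed a remedy. Given a homotopy type $X$ and a representation $\rho$ of its fundamental group, one takes the inverse limit $Malc(X,\rho)$ of the finite dimensional homotopy types under $X$ which are unipotent relative to $\rho$. This *relative Malcev completion* extends the completion of the fundamental group studied by Hain [Ha]. Precise constructions were given by Toën [To] and Pridham [Pr1], and Hodge structures were put on them in [KPT1], [Pr2].

The higher homotopy groups of $Malc(X,\rho)$ have two sources. Part of them comes from the higher homotopy of $X$, and part is created by the completion out of the fundamental group. To use the completion for studying the actual homotopy groups, one needs to know when the second part is absent. So we ask: *if $X$ is aspherical, is $Malc(X,\rho)$ aspherical?* A group is called *algebraically good* if the answer is yes for the completion taken relative to all representations at once.

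The examples we know of in the literature are the finite groups, the finitely generated free and nilpotent groups, the surface groups, and successive extensions of finitely generated free groups [KPT2], [Pr1]. We answer the question for two large families, with $\rho$ finite dimensional as in [Si].

**Theorem** (3.0.1) *Suppose $X$ is a compact connected cube complex having a finite special cover. Every semisimple representation of $\pi_1(X)$ is a direct summand of a finite dimensional semisimple representation $\rho$ such that $Malc(X,\rho)$ is aspherical.*

By [Ag] this applies to every compact nonpositively curved cube complex with hyperbolic fundamental group. In dimension three more is true.

**Theorem** (4.0.1) *Suppose $M$ is a compact connected aspherical $3$-manifold. There is a semisimple representation $\rho_0$ such that $Malc(M,\rho_0\oplus\sigma)$ is aspherical for every semisimple $\sigma$. Unless $M$ is a closed $Sol$ manifold, it has a finite cover all of whose relative Malcev completions are aspherical.*

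In particular, virtually compact special groups and fundamental groups of compact $3$-manifolds are algebraically good. The first theorem cannot be put into the form of the second, because enlarging $\rho$ can create higher homotopy.

**Theorem** (5.0.1) *Suppose $X$ is a finite aspherical complex of nonzero Euler characteristic, and $\pi_1(X)$ maps onto $\mathbf Z$ with finitely generated kernel. For every semisimple complex representation $\sigma$ there is a unitary character $\chi$ such that $Malc(X,\sigma\oplus\chi)$ is not aspherical.*

The analogous question for profinite completions is due to Serre [Se]. It was answered for right-angled Artin groups by Lorensen [Lo], for graph manifolds by Wilton and Zalesskii [WZ], and for virtually compact special groups by Schreve [Sc]. There are pro-$p$ versions in [AF] and [Sc], which are the counterparts of our results for $\rho$ with finite image. The ordinary Malcev completion of a right-angled Artin group is treated in [PS]. From these works we take the use of splittings and retractions. The criterion by effacement of cohomology classes goes back to Serre and to Beilinson [Be].

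Two things are different here. The coordinate ring of an algebraic group need not stay injective on a closed subgroup, for example on a Borel subgroup. And closing up a collection of representations under virtual retractions need not terminate, whereas $\rho$ has to remain finite dimensional. These difficulties are dealt with in 3.2 and 3.3.

Our results concern these families only. We do not settle any of the conjectures stated in [Si], and we do not obtain a criterion valid for all groups.

### *Organization*

In §2 we reduce asphericity to a vanishing statement for cohomology. In §3 we prove it for special cube complexes. We start with right-angled Artin groups, cut a finite cover along hyperplanes, and then enlarge the coefficients by a process which stops after finitely many steps.

In §4 we treat $3$-manifolds, by finding one module which kills the higher cohomology of all local systems simultaneously. The negative result is in §5. Sections 3 and 4 are independent of each other.

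In §6 we give applications to homotopy groups, to derived categories of local systems and to linear representations, and list some open questions.

## 2. Preliminary remarks

### 2.1 Classes of representations

**2.1.1** Fix a field $k$ of characteristic zero. A *representation* is always finite dimensional over $k$. An *ind-representation* is a union of representations. Our spaces are CW complexes with finitely many cells in each dimension, so cohomology commutes with filtered direct limits of coefficients. We do not distinguish between modules over the fundamental group and local systems.

We write $V^{ss}$ for the direct sum of the composition factors of $V$. Semisimplicity is preserved by tensor products (Chevalley's theorem [Ch]), and by restriction to or induction from a normal subgroup of finite index.

**2.1.2** A *class* on a group $\Gamma$ is a full subcategory of its representations which contains $k$ and is closed under isomorphisms, subquotients, extensions, tensor products and duals. Let $\langle V\rangle$ be the smallest class containing $V$.

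By Chevalley's theorem, the simple objects of $\langle V\rangle$ are the simple direct summands of tensor products of composition factors of $V$ and $V^*$. In particular $\langle V\rangle=\langle V^{ss}\rangle$. For a homomorphism $f$, the representations whose pullback by $f$ lies in a given class again form a class. Thus $f^*\langle V\rangle\subset\langle f^*V\rangle$.

**2.1.3** A class $\mathcal S$ is the category of representations of a pro-algebraic group $\mathcal G$ in which $\Gamma$ has Zariski dense image. If $\mathcal S=\langle\rho\rangle$ with $\rho$ semisimple, then $\mathcal G$ is the Malcev completion of $\Gamma$ relative to $\rho$.

Let $\mathcal O(\mathcal S)$ be the coordinate ring of $\mathcal G$, with $\Gamma$ acting by translation. It is an injective ind-object of $\mathcal S$, it contains $k$, and
$$V\otimes\mathcal O(\mathcal S)\cong\mathcal O(\mathcal S)^{\oplus\dim V}\qquad (V\in\mathcal S).$$

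### 2.2 A criterion for asphericity

**2.2.1** Suppose $X$ is connected and aspherical with fundamental group $\Gamma$, and $\mathcal S$ is a class on $\Gamma$. Let $Malc(X,\mathcal S)$ be the Malcev homotopy type of [Pr1], relative to the maximal pro-reductive quotient of $\mathcal G$. Put $Malc(X,\rho):=Malc(X,\langle\rho\rangle)$. The class of all representations gives Toën's schematization.

We use the following fact ([Pr1], §3.2; for the schematization, [KPT2], §4.3). The fundamental group of $Malc(X,\mathcal S)$ is $\mathcal G$, and its higher homotopy groups vanish if and only if
$$H^i(\mathcal G,V)\rightarrow H^i(X,V)$$
is an isomorphism for all $i$ and all $V\in\mathcal S$. In this case we say that the class $\mathcal S$ is *aspherical*.

**Lemma 2.2.2** *Suppose $Y\rightarrow X$ is a map and $i>0$. The following are equivalent.*

*(a) $H^i(Y,\mathcal O(\mathcal S))=0$.*

*(b) For $V\in\mathcal S$, every element of $H^i(Y,V)$ is killed by some injection $V\rightarrow V'$ in $\mathcal S$.*

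*(c) There is an ind-object $P$ of $\mathcal S$ containing $k$, such that $H^i(Y,V\otimes P)=0$ for all simple $V\in\mathcal S$.*

*Proof:* To pass from (a) to (c), take $P=\mathcal O(\mathcal S)$.

Assume (c). By induction on the length, the vanishing holds for all $V\in\mathcal S$. An element of $H^i(Y,V)$ therefore dies in $V\otimes P_0$ for some finite dimensional subobject $k\subset P_0\subset P$. This gives (b).

Assume (b). An element of $H^i(Y,\mathcal O(\mathcal S))$ comes from a finite dimensional $V\subset\mathcal O(\mathcal S)$, and dies in some $V'\supset V$. By injectivity the inclusion of $V$ in $\mathcal O(\mathcal S)$ extends to $V'$, so the element is zero. ///

**Lemma 2.2.3** *We always have $H^1(X,\mathcal O(\mathcal S))=0$. The class $\mathcal S$ is aspherical if and only if $H^i(X,\mathcal O(\mathcal S))=0$ for all $i\geq2$.*

*Proof:* An element of $H^1(X,V)$ defines an extension of $k$ by $V$. This extension lies in $\mathcal S$ and kills the element, so the first statement follows from 2.2.2.

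Suppose the higher cohomology vanishes. Any $V\in\mathcal S$ has a resolution by direct sums of copies of $\mathcal O(\mathcal S)$. These are acyclic both for $\mathcal G$ and for $X$, and the two cohomology theories agree in degree zero. Hence they agree in all degrees.

Conversely, if $\mathcal S$ is aspherical, passing to the direct limit gives $H^i(X,\mathcal O(\mathcal S))=H^i(\mathcal G,\mathcal O(\mathcal S))=0$. ///

**Lemma 2.2.4** *Suppose $X'\rightarrow X$ is a finite regular cover with fundamental group $\Gamma'$, and $\mathcal S'$ is a class on $\Gamma'$ invariant under conjugation by $\Gamma$. Let $\mathcal S$ be the class of representations of $\Gamma$ whose restriction lies in $\mathcal S'$. Then induction takes $\mathcal S'$ into $\mathcal S$. If $\mathcal S'$ is aspherical, so is $\mathcal S$. If $\mathcal S'=\langle W\rangle$ then $\mathcal S=\langle Ind(W\oplus k)\rangle$.*

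*Proof:* The restriction of an induced representation is a sum of conjugates, which gives the first statement. Thus $P=Ind\,\mathcal O(\mathcal S')$ is an ind-object of $\mathcal S$ containing $k$. For $V\in\mathcal S$ we have
$$H^i(X,V\otimes P)=H^i(X',\mathcal O(\mathcal S'))^{\oplus\dim V}.$$
The second statement follows from 2.2.2 and 2.2.3.

Put $\mathcal S_1=\langle Ind(W\oplus k)\rangle\subset\mathcal S$. Each composition factor of $W$ is a summand of the restriction of $(Ind\,W)^{ss}$. By 2.1.2, each simple object $W_0$ of $\mathcal S'$ is then a summand of the restriction of some $U\in\mathcal S_1$. A simple object of $\mathcal S$ embeds in some $Ind\,W_0$, hence in $U\otimes Ind\,k\in\mathcal S_1$. Therefore $\mathcal S_1=\mathcal S$. ///

## 3. Special cube complexes

**Theorem 3.0.1** *Suppose $X_0$ is a compact connected cube complex having a finite special cover, and $\sigma$ is a semisimple representation of $\pi_1(X_0)$. There is a semisimple representation $\rho$, containing $\sigma$ as a direct summand, such that $Malc(X_0,\rho)$ is aspherical.*

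The proof occupies this section. The meaning of "special" is recalled in 3.2.1.

### 3.1 Right-angled Artin groups

**3.1.1** Fix a finite simple graph with vertex set $I$. The *right-angled Artin group* $A$ is generated by $I$, with the relations that adjacent generators commute. Its classifying space is the *Salvetti complex* $S$, which has one cube for each clique of the graph.

A subset $T\subset I$ gives a subgroup $A_T$, a subcomplex $S_T$, and a retraction $r_T:A\rightarrow A_T$ killing the other generators. For a clique $\kappa$, let $lk(\kappa)$ be the set of vertices outside $\kappa$ which are adjacent to all of $\kappa$. In particular $lk(\emptyset)=I$.

**3.1.2** Let $\mathcal E$ be the monoid of endomorphisms of $A$ which send each generator to a generator, the inverse of a generator, or $1$. It is finite and contains the $r_T$. A class on $A$ is *stable* if it is closed under pullback by $\mathcal E$. Put
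$$V^{\mathcal E}:=\bigoplus_{e\in\mathcal E}e^*V .$$
Then $\langle V^{\mathcal E}\rangle$ is a stable class containing $V$.

**Proposition 3.1.3** *If $\mathcal T$ is stable then $H^i(S_T,\mathcal O(\mathcal T))=0$ for all $T\subset I$ and $i>0$.*

*Proof:* First take $i=1$. Let $\mathcal T_T$ be the class of representations $W$ of $A_T$ with $r_T^*W\in\mathcal T$. By stability it contains the restriction of every $V\in\mathcal T$. The ind-object $P=r_T^*\mathcal O(\mathcal T_T)$ of $\mathcal T$ contains $k$, and
$$H^1(S_T,V\otimes P)=H^1(S_T,\mathcal O(\mathcal T_T))^{\oplus\dim V}=0$$
by 2.2.3. Now apply 2.2.2 to $S_T\rightarrow S$.

For $i\geq2$ use induction on $T$, starting from the point $S_\emptyset$. Choose $s\in T$. Then $S_T$ is obtained from $S_{T-s}$ by attaching $S_{T\cap lk(s)}\times[0,1]$ along its two ends. With coefficients in $\mathcal O(\mathcal T)$ we get an exact sequence
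$$H^{i-1}(S_{T\cap lk(s)})\rightarrow H^i(S_T)\rightarrow H^i(S_{T-s}),$$
whose outer terms vanish by induction. ///

### 3.2 Completing and cutting

**3.2.1** Suppose $X$ is a compact connected nonpositively curved cube complex whose hyperplanes are embedded and two-sided. Let $I$ be the set of hyperplanes, two of them being adjacent when they cross. After choosing coorientations, each edge of $X$ has a direction and a label in $I$. This defines a map $j:X\rightarrow S$.

We call $X$ *special* if $j$ is a local isometry, meaning that it embeds the link of each vertex as a full subcomplex of the link in $S$. This is the condition called $A$-special by Haglund and Wise. It passes to finite covers ([HW], Theorem 4.2 and Corollary 3.9).

Thus each vertex has at most one incoming and one outgoing edge with a given label. Edges meeting at a vertex span a cube as soon as their labels are pairwise adjacent.

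**3.2.2** We recall the canonical completion of [HW], because we need a detail of its construction. Let $\Omega$ be the set of vertices of $X$. For $s\in I$ and $v\in\Omega$, define a path $p_s(v)$ starting at $v$ as follows. If there is an outgoing $s$-edge at $v$, take that edge. Otherwise follow incoming $s$-edges backwards for as long as possible, which may be for zero steps. Let $\tau_s(v)$ be the endpoint. Then $\tau_s$ is a permutation of $\Omega$: it closes up each maximal $s$-segment into a cycle.

Suppose $s$ and $t$ are adjacent, and $v,w$ are joined by a $t$-edge. Any path of $s$-edges starting at one of these vertices spans a strip of squares with this edge. So it has a parallel path starting at the other vertex. Consequently:

$(*)$ *if $v$ and $w$ are joined by a path of $t$-edges, then $p_s(v)$ and $p_s(w)$ spell the same power of $s$.*

The paths $p_s(v)$ and $p_t(v)$ span a rectangle in $X$, possibly degenerate. By $(*)$ its other two sides are $p_t(\tau_sv)$ and $p_s(\tau_tv)$. Hence $\tau_s$ and $\tau_t$ commute. We obtain an action of $A$ on $\Omega$, that is to say a finite cover $C\rightarrow S$ with vertex set $\Omega$.

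**3.2.3** The map $j$ lifts to an embedding $X\subset C$, since a cube is determined by its initial vertex and its labels. Call an edge of $C$ *new* if it is not in $X$. The $s$-edge starting at $v$ is new exactly when $p_s(v)$ spells a nonpositive power of $s$. We have three properties.

(1) Parallel edges of a cube of $C$ are either all new or all not new. This follows from $(*)$, since the endpoints of a $t$-edge of $C$ are joined by a path of $t$-edges in $X$.

(2) The subcomplex $X$ consists of the cubes having no new edge. This follows from the condition on links.

(3) The group $H=\pi_1(X)$ is a retract of the finite index subgroup $A'=\pi_1(C)$ of $A$. Indeed, send the $s$-edge starting at $v$ to $p_s(v)$. The boundary of a square goes to the boundary of one of the above rectangles. We get a homomorphism $q:A'\rightarrow H$ which is the identity on $H$.

There is no reason for a stable class to be compatible with $q$. The point of the next statement is that it doesn't use $q$.

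**Proposition 3.2.4** *Suppose $\mathcal T$ is a stable class containing the permutation representation $k[\Omega]$. Then $H^i(X,\mathcal O(\mathcal T))=0$ for all $i>0$.*

*Proof:* Call a subcomplex of $C$ *acyclic* if its cohomology with coefficients in $\mathcal O(\mathcal T)$ vanishes in positive degrees. The inverse image of $S_T$ in $C$ has cohomology
$$H^i(S_T,k[\Omega]\otimes\mathcal O(\mathcal T))=H^i(S_T,\mathcal O(\mathcal T))^{\oplus|\Omega|}.$$
By 3.1.3 it is acyclic, and so is any union of its components.

For a clique $\kappa$ and a subset $J\subset I$, let $C(\kappa,J)$ be the subcomplex formed by the cubes $Q$ such that:

- the labels of $Q$ lie in $lk(\kappa)$;
- at each vertex of $Q$, the outgoing $s$-edge of $C$ is new for every $s\in\kappa$;
- $Q$ has no new edge with label in $J$.

We show that all of these are acyclic, by induction on $J$. By 3.2.3(1), the second condition propagates along edges labeled in $lk(\kappa)$. Thus $C(\kappa,\emptyset)$ is a union of components of the inverse image of $S_{lk(\kappa)}$, and it is acyclic.

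Now add an element $s\notin J$. If $s\notin lk(\kappa)$, the subcomplex doesn't change. Suppose $s\in lk(\kappa)$. The cubes of $C(\kappa,J)$ which are not in $C(\kappa,J\cup s)$ are those having a new $s$-edge. All the $s$-edges of such a cube are new, so its initial face in the direction $s$ is a cube of $C(\kappa\cup s,J)$.

Conversely, a cube of $C(\kappa\cup s,J)$ is the initial face of a unique cube of $C$ with the additional label $s$. By 3.2.3(1) this larger cube lies in $C(\kappa,J)$.

Therefore $C(\kappa,J)$ is obtained from $C(\kappa,J\cup s)$ by attaching $C(\kappa\cup s,J)\times[0,1]$ along its ends. The exact sequence of the pair gives
$$H^i(C(\kappa,J))\rightarrow H^i(C(\kappa,J\cup s))\rightarrow H^i(C(\kappa\cup s,J)).$$
For $i>0$ the outer terms vanish by induction, so the middle term vanishes too.

Finally $C(\emptyset,I)=X$ by 3.2.3(2). ///

### 3.3 Enlarging the coefficients

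**3.3.1** Proposition 3.2.4 takes care of the local systems on $X$ which are direct summands of restrictions of objects of $\mathcal T$. A class on $H$ must contain all subquotients as well, and the restriction of a semisimple representation need not be semisimple.

Say that a representation $V$ of $A$ is *adapted* if $\langle V\rangle$ is stable and every composition factor of $V|_H$ is a direct summand of $U|_H$ for some $U\in\langle V\rangle$. A direct sum of adapted representations is adapted. If $V$ has finite image then $V^{\mathcal E}$ is adapted, by Maschke's theorem.

**3.3.2** For a representation $W$ of $H$, put
$$\widetilde W:=Ind_{A'}^{A}(q^*W).$$
Then $W$ is a direct summand of $\widetilde W|_H$. We can use this to add missing composition factors. Doing so destroys stability, and restoring stability produces further composition factors. The following invariant makes the process stop.

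Say that a representation has *width $\leq m$* if, on some subgroup of finite index, all of its composition factors have dimension $\leq m$. This property is preserved by direct sums, by semisimplification and by pullback along any homomorphism. It is also preserved by induction from a subgroup of finite index, since on a normal subgroup of finite index the induced representation becomes a sum of conjugates. Hence it is preserved by $V\mapsto V^{\mathcal E}$ and by $W\mapsto\widetilde W$.

**Lemma 3.3.3** *For every representation $V$ of $A$ there is an adapted representation $V^+$ with $V\in\langle V^+\rangle$.*

*Proof:* Suppose $V$ has width $\leq m$, and use induction on $m$. If $m=0$ then $V=0$ and there is nothing to do.

Put $V_1=(V^{\mathcal E})^{ss}$. It has width $\leq m$ and generates a stable class containing $V$. Choose a normal subgroup $A_1\subset A$ of finite index on which $V_1$ is a sum of simple representations of dimension $\leq m$. Put $H_1=H\cap A_1$ and write
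$$V_1|_{H_1}=D\oplus B,$$
where $D$ collects those simple summands which remain simple on $H_1$, and $B$ collects the others. Then $D$ is semisimple, and the composition factors of $B$ have dimension $\leq m-1$.

The representation $W=Ind_{H_1}^H(B^{ss})$ is semisimple of width $\leq m-1$. The inductive hypothesis therefore applies to $\widetilde W$. Put
$$V^+:=V_1\oplus\widetilde W^{\,+}\oplus k[A/A_1]^{\mathcal E}.$$
It generates a stable class containing $V$, and its last two summands are adapted. It remains to consider a composition factor $F$ of $V_1|_H$.

A simple summand of $F|_{H_1}$ occurs in $D$ or in $B^{ss}$. By Frobenius reciprocity $F$ embeds in $Ind_{H_1}^HD$ or in $W$. Both are semisimple, so $F$ is a summand of one of them.

In the second case $F$ is a summand of $\widetilde W|_H$, and $\widetilde W\in\langle V^+\rangle$. In the first case it is a summand of
$$Ind_{H_1}^H(V_1|_{H_1})=V_1|_H\otimes k[H/H_1],$$
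which is a summand of the restriction of $V_1\otimes k[A/A_1]\in\langle V^+\rangle$. ///

### 3.4 Proof of Theorem 3.0.1

**3.4.1** Choose a finite regular special cover $X\rightarrow X_0$ and use the above notations for $X$. Put $\Gamma=\pi_1(X_0)$. By 3.3.3 there is an adapted representation $V$ such that $\mathcal T=\langle V\rangle$ contains $k[\Omega]$ and $\widetilde{\sigma|_H}$.

Put $\mathcal S'=\langle V|_H\rangle$. It contains the restrictions of all objects of $\mathcal T$, hence it contains $\sigma|_H$. Also $P=\mathcal O(\mathcal T)|_H$ is an ind-object of $\mathcal S'$ containing $k$.

Since $V$ is adapted, 2.1.2 shows that any simple $F\in\mathcal S'$ is a summand of $U|_H$ for some $U\in\mathcal T$. Thus $F\otimes P$ is a summand of $P^{\oplus\dim U}$. By 3.2.4 it has no cohomology on $X$ in positive degrees. By 2.2.2 and 2.2.3, the class $\mathcal S'$ is aspherical.

**3.4.2** We check that $\mathcal S'$ is invariant under $\Gamma$. Let $g$ be the deck transformation of $X$ defined by $\gamma\in\Gamma$. It permutes the hyperplanes, preserving crossings and possibly reversing coorientations. So $jg=\overline g j$, where $\overline g$ is an automorphism of $S$ inducing an element $e\in\mathcal E$.

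It follows that conjugation by $\gamma$ on $H$ is the restriction of $e$ followed by an inner automorphism of $A$. The conjugate of $V|_H$ is therefore isomorphic to $(e^*V)|_H$. This lies in $\mathcal S'$ by stability of $\mathcal T$.

By 2.2.4 the class generated by $Ind_H^\Gamma(V|_H\oplus k)$ is aspherical and contains $\sigma$. Take
$$\rho=\sigma\oplus\big(Ind_H^\Gamma(V|_H\oplus k)\big)^{ss}.$$
This completes the proof. ///

## 4. Three-manifolds

**Theorem 4.0.1** *Suppose $\Gamma$ is the fundamental group of a compact connected $3$-manifold $M$. There is a semisimple representation $\rho_0$ such that every class on $\Gamma$ containing $\rho_0$ is aspherical.*

*If $M$ is aspherical and is not a closed $Sol$ manifold, then $\rho_0$ may be chosen with finite image, and $M$ has a finite cover on which every class is aspherical.*

In the first statement asphericity refers to $K(\Gamma,1)$, which is $M$ itself when $M$ is aspherical.

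### 4.1 Effacing modules

**4.1.1** An ind-representation $P$ of $\pi_1(X)$ is *effacing* if it contains $k$ and
$$H^i(X,V\otimes P)=0$$
for every representation $V$ and every $i\geq2$. We say that $X$ is *effaced by $\rho_0$* if it has an effacing module which is an ind-object of $\langle\rho_0\rangle$. For aspherical $X$, it then follows from 2.2.2 and 2.2.3 that every class containing $\rho_0$ is aspherical. In particular, if $X$ is effaced by $k$ then every class is aspherical.

**Lemma 4.1.2** *If a finite cover of $X$ is effaced by a semisimple $\rho'$, then $X$ is effaced by a semisimple $\rho_0$, which has finite image if $\rho'$ does. If $X_1$ and $X_2$ are each effaced by a semisimple representation, then so is $X_1\vee X_2$.*

*Proof:* An effacing module stays effacing on a finite cover, by Shapiro's lemma. So we may assume that the given cover $X'$ is regular. If $P'$ is effacing on $X'$ then $Ind\,P'$ is effacing on $X$, again by Shapiro's lemma. Apply 2.2.4 to the class generated by the conjugates of $\rho'$. It shows that $Ind\,P'$ is an ind-object of $\langle\rho_0\rangle$ for $\rho_0=Ind(\rho'\oplus k)$.

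For the wedge, pull back the two effacing modules by the two retractions and take their tensor product. In degrees $\geq2$ the cohomology of the wedge is the sum of the cohomologies of $X_1$ and $X_2$, so this product is effacing. ///

**4.1.3** Suppose $Y$ is connected and $\varphi:\pi_1(Y)\rightarrow L$ is a surjection to a free abelian group of finite rank. Let $Y_\varphi$ be the corresponding cover. Let $P_\varphi$ be the space of $k$-valued polynomial functions on $L$, with $\pi_1(Y)$ acting by translation. It is an ind-object of $\langle k\rangle$.

**Lemma 4.1.4** *There is an injection $H^i(Y,V\otimes P_\varphi)\hookrightarrow H^i(Y_\varphi,V)$, natural in the representation $V$. In particular, if $Y_\varphi$ has the homotopy type of a graph then $P_\varphi$ is effacing.*

*Proof:* The ring $\Lambda=k[L]$ is commutative and noetherian. The module $Hom_k(\Lambda,k)$ of all functions on $L$ is injective. Its submodule of elements killed by a power of the augmentation ideal is $P_\varphi$, which is therefore injective by the Artin–Rees lemma. Now
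$$C^*(Y,V\otimes P_\varphi)=Hom_\Lambda(C_*(Y_\varphi,V^*),P_\varphi).$$
Hence
$$H^i(Y,V\otimes P_\varphi)=Hom_\Lambda(H_i(Y_\varphi,V^*),P_\varphi)\subset Hom_k(H_i(Y_\varphi,V^*),k)=H^i(Y_\varphi,V).$$
///

### 4.2 Fibered manifolds

**Proposition 4.2.1** *Suppose $M$ fibers over the circle, with fiber a closed connected oriented surface $\Sigma$ of positive genus. Then $M$ is effaced by the semisimplification of the monodromy representation on $H^1(\Sigma,k)$. If $b_1(M)\geq2$ then $M$ is effaced by $k$.*

*Proof:* Write $\pi_1(M)=\pi_1(\Sigma)\rtimes\mathbf Z$, and let $\varphi$ be the projection to $\mathbf Z$. Choose a nonzero free abelian quotient $\psi:\pi_1(\Sigma)\rightarrow L$ whose kernel is preserved by the monodromy. One can always take $L=H_1(\Sigma,\mathbf Z)$. If $b_1(M)\geq2$, one can take the coinvariants of the monodromy modulo torsion, on which the monodromy acts trivially.

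The group $\pi_1(M)$ acts on $L$ by affine transformations, hence on the space $Q$ of polynomial functions on $L$. Filtering by degree shows that $Q$ is an ind-object of the class generated by the linear monodromy on $L\otimes k$. Its restriction to $\Sigma$ is $P_\psi$. The surface $\Sigma_\psi$ is noncompact, so $H^i(\Sigma,V\otimes Q)=0$ for $i\geq2$ by 4.1.4.

The cover $M_\varphi$ is homotopy equivalent to $\Sigma$. Apply 4.1.4 to the finite dimensional subrepresentations of $V\otimes Q$ and pass to the limit. We get
$$H^i(M,V\otimes Q\otimes P_\varphi)\hookrightarrow H^i(\Sigma,V\otimes Q).$$
Thus $Q\otimes P_\varphi$ is effacing. ///

### 4.3 Graph manifolds

**4.3.1** A closed graph manifold may have no fibered finite cover. We replace the abelian quotient by a nilpotent one. Let $Heis$ be $\mathbf Q^3$ with the law
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Let $U$ be a finite product of copies of $Heis$, and let $Z$ be its center. Every element of $Z$ is a commutator in $U$. Let $P_U$ be the space of $k$-valued polynomial functions on $U$. Under translation it is a union of unipotent representations.

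The center acts by translating the $z$-coordinates. Suppose $T$ is a circle or a torus, and $\pi_1(T)\rightarrow Z$ is injective. Choosing linear coordinates on $Z$ adapted to this lattice, we see that $P_U$ is, on $T$, a direct sum of copies of the module of polynomial functions on $\pi_1(T)$. Applying 4.1.4 to the universal cover of $T$ gives
$$H^i(T,V\otimes P_U)=0\qquad(i\geq1)$$
for every representation $V$ of $\pi_1(T)$.

**Proposition 4.3.2** *An oriented circle bundle $M$ over a closed oriented surface $\Sigma$ of positive genus is effaced by $k$.*

*Proof:* The group $\pi_1(M)$ has generators $a_i,b_i$ and a central generator $f$, with the relation $\prod[a_i,b_i]=f^e$. Map it to $U=Heis$ as follows. Send $f$ to $(0,0,1)$, send $a_1,b_1$ to elements with commutator $(0,0,e)$, and send the other generators to $1$. Let $\psi$ be the abelianization map of $\pi_1(\Sigma)$.

By 4.3.1 the module $V\otimes P_U\otimes P_\psi$ has no $H^1$ on the fiber. The Leray spectral sequence gives
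$$H^i(M,V\otimes P_U\otimes P_\psi)=H^i(\Sigma,(V\otimes P_U)^f\otimes P_\psi).$$
Here $(V\otimes P_U)^f$ is an ind-representation of $\pi_1(\Sigma)$. So the right side vanishes for $i\geq2$, by 4.1.4. ///

**Proposition 4.3.3** *Suppose a closed $3$-manifold $M$ is cut by tori into pieces $N_v=F_v\times S^1$, where the $F_v$ are oriented surfaces of positive genus with nonempty boundary. Suppose each torus $T$ lies between two different pieces, whose fibers are linearly independent in $H_1(T)$. Then $M$ is effaced by $k$.*

*Proof:* Let $U$ be the product of one copy of $Heis$ for each piece. Let $(z_v)$ be the standard basis of its center $Z$, and let $f_v$ be the fiber of $N_v$. For a torus $T$ between $N_v$ and $N_w$, there is a unique homomorphism $u_T:\pi_1(T)\rightarrow Z$ sending $f_v$ to $z_v$ and $f_w$ to $z_w$. It is injective.

The group $\pi_1(N_v)$ is generated by the central element $f_v$ and by elements $a_i,b_i,c_j$, with the relation
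$$\prod[a_i,b_i]\prod c_j=1.$$
The $c_j$ are the boundary curves, so the $u_T$ prescribe their images in $Z$. Send $f_v$ to $z_v$. Send $a_1,b_1$ to elements whose commutator is the inverse of the image of $\prod c_j$, and send the other $a_i,b_i$ to $1$.

These homomorphisms agree on the tori. The choice of base paths doesn't matter, because the tori have central image. By Van Kampen's theorem they extend to a homomorphism $\pi_1(M)\rightarrow U$.

Take coefficients in $V\otimes P_U$. By 4.3.1 the tori and the fibers have no cohomology in positive degrees. Since $F_v$ has the homotopy type of a graph, the Leray spectral sequence gives $H^i(N_v)=0$ for $i\geq2$. The Mayer–Vietoris sequence
$$\bigoplus_T H^{i-1}(T)\rightarrow H^i(M)\rightarrow\bigoplus_vH^i(N_v)$$
now shows that $P_U$ is effacing. ///

### 4.4 Proof of Theorem 4.0.1

**4.4.1** We use the following results about a compact connected orientable aspherical $3$-manifold $M$. They depend on geometrization.

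(1) If $M$ has nonempty boundary, then $\pi_1(M)$ has a subgroup of finite index which is an extension of a cyclic group by a free normal subgroup, possibly of infinite rank. This is proved in [KiL] for all finitely generated $3$-manifold groups of rational cohomological dimension less than three.

(2) If $M$ is closed and is not a graph manifold, it has a finite cover which fibers over the circle and has $b_1\geq2$. This follows from [Ag], [Wi] and [PW]; see [AFW], Chapters 4 and 5.

(3) If $M$ is a closed graph manifold, there are three possibilities. It is Seifert fibered, and finitely covered by a circle bundle as in 4.3.2. Or it is a $Sol$ manifold, and finitely covered by a torus bundle. Or it has a finite cover whose JSJ pieces are products of a circle with an oriented surface of positive genus with boundary ([KaL], Lemma 2.1).

In the last case the two fibers on each JSJ torus are independent. Pass to the cover, of degree one or two, defined by counting crossings with these tori modulo two. Then each torus lies between different pieces, so 4.3.3 applies.

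**4.4.2** Suppose $M$ is aspherical. By 4.4.1 together with 4.1.4, 4.2.1, 4.3.2 and 4.3.3, some finite cover of $M$ is effaced by a semisimple representation. Outside the $Sol$ case this representation is $k$. Lemma 4.1.2 and 4.1.1 give the theorem for $M$.

In general, pass to the orientation cover, cap off boundary spheres and take the prime decomposition. By the sphere theorem, the fundamental group is a free product of finite groups, infinite cyclic groups, and fundamental groups of compact aspherical $3$-manifolds. For the first two kinds of factor, $k$ is an effacing module on the classifying space. Lemma 4.1.2 completes the proof. ///

## 5. Completions with higher homotopy

In this section $k=\mathbf C$.

**Theorem 5.0.1** *Suppose $X$ is a finite connected aspherical complex of nonzero Euler characteristic, and $\varphi:\pi_1(X)\rightarrow\mathbf Z$ is a surjection with finitely generated kernel $N$. Let $\sigma$ be a semisimple representation. For all but countably many $\lambda\in\mathbf C^*$, the character $\chi=\lambda^\varphi$ is such that $Malc(X,\sigma\oplus\chi)$ is not aspherical.*

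*Proof:* For any representation $V$, the spaces $V^N$ and $H^1(N,V)$ are finite dimensional. By the Hochschild–Serre sequence,
$$H^0(X,V\otimes\mu^\varphi)=H^1(X,V\otimes\mu^\varphi)=0$$
for all but finitely many $\mu\in\mathbf C^*$. The class $\langle\sigma\rangle$ has countably many simple objects. So, after excluding countably many $\lambda$, the groups $H^0$ and $H^1$ of $W\otimes\chi^m$ vanish for all $W\in\langle\sigma\rangle$ and all $m\neq0$.

The simple objects of $\mathcal S=\langle\sigma\oplus\chi\rangle$ are the $W\otimes\chi^m$ with $W$ simple in $\langle\sigma\rangle$. There are no homomorphisms and no extensions between those having different values of $m$. Hence every object of $\mathcal S$ decomposes canonically as $\bigoplus_m W_m\otimes\chi^m$ with $W_m\in\langle\sigma\rangle$.

Since the Euler characteristic is nonzero, $H^*(X,\chi)\neq0$. Let $n$ be the least degree such that $H^n(X,W\otimes\chi)\neq0$ for some $W\in\langle\sigma\rangle$. We have $n\geq2$.

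An injection of $W\otimes\chi$ into an object of $\mathcal S$ lands in a direct summand $W'\otimes\chi$. By minimality $H^{n-1}(X,(W'/W)\otimes\chi)=0$, so the injection induces an injection on $H^n$. Thus 2.2.2(b) fails, and $\mathcal S$ is not aspherical. ///

**5.0.2** For example let $X$ be the product of two smooth projective curves of genus at least two, with fundamental groups $\Gamma_1,\Gamma_2$. Take $\varphi$ surjective on each factor, and choose $a_i\in\Gamma_i$ with $\varphi(a_i)=1$. The kernel is generated by the elements $ga_2^{-\varphi(g)}$ and $ha_1^{-\varphi(h)}$, where $g$ and $h$ run through generators of $\Gamma_1$ and $\Gamma_2$. So 5.0.1 applies.

Theorem 3.0.1 applies too, since a product of two such surfaces is a cube complex with a finite special cover. We obtain an increasing sequence of semisimple representations along which the completions of this projective surface are alternately aspherical and not aspherical.

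**Corollary 5.0.3** *For the Salvetti complex $S$ of a finite graph, the following are equivalent.*

*(a) The graph has no induced cycle of length at least four.*

*(b) Every relative Malcev completion of $S$ is aspherical.*

*(c) There is a semisimple $\rho_0$ such that $Malc(S,\rho_0\oplus\sigma)$ is aspherical for all semisimple $\sigma$.*

*Proof:* Under (a) the commutator subgroup of $A$ is free [SDS], so 4.1.4 gives (b). Clearly (b) implies (c).

Suppose $T\subset I$ spans an induced cycle of length $\ell\geq4$. Then $S_T$ has Euler characteristic $1-\ell+\ell=1$. The map $A_T\rightarrow\mathbf Z$ sending every generator to $1$ has finitely generated kernel, because the cycle is connected [BB].

Given $\rho_0$, Theorem 5.0.1 provides a semisimple representation $\theta$ of $A_T$ such that $\langle\theta\rangle$ contains $\rho_0|_{A_T}$ and is not aspherical. Put $\mathcal S=\langle\rho_0\oplus r_T^*\theta\rangle$. Pullback by $r_T$ takes $\langle\theta\rangle$ into $\mathcal S$, and restriction takes $\mathcal S$ into $\langle\theta\rangle$. Their composite is the identity. So condition 2.2.2(b) for $\mathcal S$ would imply the same condition for $\langle\theta\rangle$. Hence $\mathcal S$ is not aspherical, and (c) fails. ///

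## 6. Applications

We return to an arbitrary field $k$ of characteristic zero.

### 6.1 Algebraically good groups

**Corollary 6.1.1** *The fundamental group of a compact $3$-manifold is algebraically good. So is any group having a subgroup of finite index which is the fundamental group of a compact special cube complex.*

*Proof:* For $3$-manifold groups and for fundamental groups of compact special complexes, every representation lies in an aspherical class, by 4.0.1 and 3.0.1. So 2.2.2(b) holds for the class of all representations. Pass to finite extensions using 2.2.4. ///

By [Ag] and [Wi], this includes the hyperbolic groups acting properly and cocompactly on $CAT(0)$ cube complexes, the finitely presented $C'(1/6)$ groups, the one-relator groups with torsion, and the limit groups.

### 6.2 Homotopy groups of $n$-types

**Corollary 6.2.1** *Suppose $Y$ is a connected $n$-type, not necessarily having a model of finite type, with $\pi_i(Y)\otimes\mathbf Q$ finite dimensional for $i\geq2$. Suppose $\pi_1(Y)$ is the fundamental group of a compact $3$-manifold, or of a compact cube complex having a finite special cover. Then there is a finite dimensional semisimple $\rho$ such that*
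$$\pi_i(Malc(Y,\rho))=\pi_i(Y)\otimes k\qquad\text{for all } i\geq2.$$

*Proof:* Theorem 3.21 of [Pr1] gives this conclusion provided that $\langle\rho\rangle$ is an aspherical class containing the representations $\pi_i(Y)\otimes k$. Only finitely many of these are nonzero, so such a $\rho$ exists by 3.0.1 or 4.0.1. ///

Thus for these fundamental groups, the construction proposed in [Si] recovers exactly the rational higher homotopy groups, relative to a suitable algebraic group.

### 6.3 Local systems

**Corollary 6.3.1** *Suppose $X$ is a compact aspherical $3$-manifold, or a compact cube complex having a finite special cover. The bounded derived category of the abelian category of finite rank local systems on $X$ maps fully faithfully to the derived category of sheaves on $X$.*

*Proof:* Let $\mathcal G$ be the pro-algebraic completion of $\pi_1(X)$. For local systems $U,V$, the map on $Ext$ groups is
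$$H^i(\mathcal G,U^*\otimes V)\rightarrow H^i(X,U^*\otimes V).$$
It is an isomorphism by 6.1.1. The case of bounded complexes follows by truncation. ///

### 6.4 Linear representations of extensions

**Corollary 6.4.1** *Suppose $1\rightarrow\mathbf Z^m\rightarrow E\rightarrow\Gamma\rightarrow1$ is an extension with $\Gamma$ as in 6.1.1. Then $E$ has a representation over $\mathbf Q$ which is faithful on $\mathbf Z^m$. If $\Gamma$ is linear in characteristic zero, so is $E$.*

*Proof:* The class of the extension in $H^2(\Gamma,\mathbf Q^m)$ is killed by an injection $\mathbf Q^m\rightarrow V$ of representations. Therefore $\mathbf Z^m\rightarrow V$ extends to a homomorphism $E\rightarrow V\rtimes\Gamma$. The resulting affine action on $V$ is faithful on $\mathbf Z^m$. For the last statement, add a faithful representation of $\Gamma$. ///

### 6.5 Questions

**6.5.1** Compactness of the special complex is used in 3.2.2 to obtain a finite cover. We don't know whether every subgroup of a right-angled Artin group which has a finite classifying space is algebraically good. Our methods also say nothing about mapping class groups of large genus.

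**6.5.2** Theorems 4.0.1 and 5.0.1 concern opposite behaviors. Which aspherical complexes admit a $\rho_0$ such that every class containing it is aspherical? Corollary 5.0.3 answers this for Salvetti complexes. It would be interesting to have the answer for smooth projective varieties.
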